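\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Et}{E^V_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\begin{document}

\title[Scattering for the cubic-quintic NLS]{Scattering for the cubic-quintic nonlinear Schr\"odinger equation on $\R^3$ via an interaction Morawetz estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the scattering theorem of Killip, Oh, Pocovnicu, and Vi\c{s}an for the equation
\[ i\partial_t u=-\Delta u-|u|^2u+|u|^4u \]
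on $\R^3$. Throughout the region of the mass/energy plane where the virial is positive, we show that solutions obey an a priori $L^4_{t,x}$ estimate, as they do in the defocusing case. This follows from a lower bound for the virial on balls and the interaction Morawetz identity with weights $\sqrt{s^2+|x|^2}$. Uniform $L^{10}_{t,x}$ bounds and scattering are then obtained by comparison with the defocusing quintic equation. No profile decomposition, minimal blowup solution, or information about solitons is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the long-time behaviour of solutions $u:\R\times\R^3\to\mathbb{C}$ to the cubic-quintic nonlinear Schr\"odinger equation
\begin{equation}\label{E:NLS}
i\partial_t u=-\Delta u-|u|^2u+|u|^4u,\qquad u(0)=u_0\in H^1(\R^3).
\end{equation}
This equation describes media that are attractive at low density and repulsive at high density. Its flow preserves the mass and the energy,
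\[
M(u):=\int_{\R^3}|u|^2\,dx \qtq{and} E(u):=\int_{\R^3}\tfrac12|\nabla u|^2-\tfrac14|u|^4+\tfrac16|u|^6\,dx.
\]
The repulsion prevents blowup:

\begin{theorem}[Global well-posedness, \cite{Zhang} and {\cite[Theorem~1.1]{TVZ}}]\label{T:GWP}
For each $u_0\in H^1(\R^3)$ there is a unique solution $u\in C(\R;H^1(\R^3))$ to \eqref{E:NLS} such that $u\in L^{10}_{t,x}(I\times\R^3)$ and $\nabla u\in L^{10/3}_{t,x}(I\times\R^3)$ for all compact intervals $I$. It conserves mass and energy.
\end{theorem}

By a solution to \eqref{E:NLS} we always mean the one given by this theorem. As the quintic term is energy-critical, Theorem~\ref{T:GWP} rests on the large data theory for
\begin{equation}\label{E:quintic}
i\partial_t U=-\Delta U+|U|^4U,
\end{equation}
which is due to Bourgain \cite{Bourgain} for radial data and to Colliander, Keel, Staffilani, Takaoka, and Tao in general:

\begin{theorem}[The defocusing quintic NLS, \cite{CKSTT}]\label{T:quintic}
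Equation \eqref{E:quintic} has a global solution $U\in C(\R;\dot H^1(\R^3))$ for each initial datum $U_0\in\dot H^1(\R^3)$. Moreover, for some non-decreasing function $C$,
\[
\|U\|_{L^{10}_{t,x}(\R\times\R^3)}+\|\nabla U\|_{L^{10/3}_{t,x}(\R\times\R^3)}\leq C\bigl(\|\nabla U_0\|_{L^2}\bigr).
\]
\end{theorem}

No such bound can hold for all solutions to \eqref{E:NLS}, because the attraction produces solitons. Killip, Oh, Pocovnicu, and Vi\c{s}an \cite{KOPV} showed that one does hold wherever the mass and energy force the \emph{virial}
\[
V(f):=\int_{\R^3}v(f)\,dx,\qquad v(f):=|\nabla f|^2+|f|^6-\tfrac34|f|^4,
\]
to be positive. To be precise, let
\[
\Et(m):=\inf\bigl\{E(f):\ f\in H^1(\R^3),\ M(f)=m,\ V(f)=0\bigr\},
\]
with $\inf\emptyset=\infty$. Their region, from \cite[Definition~5.1]{KOPV}, is
\[
\RR:=\bigl\{(m,e):\ 0<m<M(Q_1)\text{ and }0<e<\Et(m)\bigr\}.
\]
Here $Q_1$ is a certain ground state soliton; the restriction $m<M(Q_1)$ will play no role for us. We will prove the following.

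\begin{theorem}\label{T:main}
Let $m>0$ and $0<e<\Et(m)$. Every solution $u$ to \eqref{E:NLS} with $M(u)\leq m$ and $E(u)\leq e$ satisfies
\begin{equation}\label{E:main}
\|u\|_{L^4_{t,x}(\R\times\R^3)}+\|u\|_{L^{10}_{t,x}(\R\times\R^3)}\leq C(m,e).
\end{equation}
Moreover, there exist $u_\pm\in H^1(\R^3)$ such that $\|u(t)-e^{it\Delta}u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.
\end{theorem}

Choosing $(m,e)=(M(u_0),E(u_0))\in\RR$ gives \cite[Theorem~1.3]{KOPV}, including the uniformity of the spacetime bound.

The proof in \cite{KOPV} is by induction on mass and energy, in the manner of Kenig and Merle \cite{KM}. It requires a variational study of $\RR$, a linear profile decomposition in $H^1$, a separate treatment of profiles living at small scales, a Palais--Smale condition, and control on the motion of a minimal blowup solution. We replace these steps by a direct estimate for an arbitrary solution. Like \cite{KOPV}, we take Theorems~\ref{T:GWP} and~\ref{T:quintic} and the Strichartz estimates as given. Apart from these we use only the textbook facts listed in Subsection~\ref{SS:notation}; no result of \cite{KOPV} is assumed.

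Let us describe the argument. Were the cubic term defocusing, the interaction Morawetz inequality of \cite{CKSTT04} would bound the $L^4_{t,x}$ norm at once. For \eqref{E:NLS}, it gives only
\begin{equation}\label{E:intro}
\iint|u(t,x)|^4\,dx\,dt\lesssim 1+\iiint\frac{|u(t,y)|^2|u(t,x)|^4}{|x-y|}\,dx\,dy\,dt.
\end{equation}
The part of the last integral where $|x-y|$ is very large or very small can be absorbed into the left-hand side, by the mass bound and Hardy's inequality, respectively. What remains is the contribution of intermediate distances, and this is where positivity of the virial enters.

In Section~\ref{SEC:virial}, we show that the integral of $v(f)$ over any ball controls that of $|f|^4$, up to a large multiple of the integral of $|f|^4$ over the outer shell of the ball. It is important that this error contains neither $|\nabla f|^2$ nor $|f|^2$, since the left-hand side of \eqref{E:intro} could not absorb such terms.

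In Section~\ref{SEC:Morawetz}, we use the interaction Morawetz identity with the weights $\sqrt{s^2+|x|^2}$. Sending $s\to0$ gives \eqref{E:intro}. On the other hand, for large $s$ this weight is nearly quadratic on balls of radius much less than $s$, and so the identity sees the virial. When we integrate over $s\leq L$, the main term grows like $\log L$, while the errors remain bounded by a fixed multiple of $\|u\|_{L^4_{t,x}}^4$. Taking $L$ large closes \eqref{E:intro}.

In Section~\ref{SEC:scattering}, we deduce Theorem~\ref{T:main}. On time intervals where the $L^4_{t,x}$ norm is small, the cubic term is a perturbation and Theorem~\ref{T:quintic} applies. This step is the argument used by Tao, Vi\c{s}an, and Zhang \cite{TVZ} for two defocusing nonlinearities.

Several other ingredients also have precedents. Localized interaction Morawetz estimates for focusing equations go back to Dodson \cite{Dodson}, and weights spread logarithmically over many scales appear in \cite{DM,KV}. The closest predecessor of our argument is that of Dodson and Murphy \cite{DM}, who proved scattering below the ground state for the $\dot H^{1/2}$-critical NLS without concentration compactness. Bellazzini, Dinh, and Forcella \cite{BDF} extended their method to two competing intercritical powers, the higher one being focusing, by means of a lower bound for the virial of localized functions. In this approach one obtains smallness of a long-time average, which is then combined with a scattering criterion. Here the errors are absorbed, so we obtain a global spacetime bound and need no such criterion.

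Dodson and Murphy remove the phase of the solution by local Galilei boosts. We instead discard it by convexity and work with $|u|$. This device comes from the bilinear virial identities of Planchon and Vega \cite{PV}. It was recently used by Su and Zhao \cite{SZ} for the focusing quintic equation on $\R^3$. They too prove a global $L^4_{t,x}$ bound in a focusing problem, namely for the high frequencies of a minimal blowup solution, using almost periodicity and a weight whose radius varies in time. To the best of our knowledge, what is new here is the purely quartic error in Proposition~\ref{P:balls} and its use in closing \eqref{E:intro} for general solutions.

We close with two comments on scope. First, we do not revisit the description of the shape of $\RR$ given in \cite{KOPV}, nor do we reach the larger scattering region found by Killip, Murphy, and Vi\c{s}an \cite{KMV}. Second, compactness is used once, for a sequence of radial functions of $x$, to produce the constant $\eta$ in Proposition~\ref{P:balls}. The $L^4_{t,x}$ bound is explicit in terms of $m$, $e$, and $\eta$.

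\subsection{Notation}\label{SS:notation}
From now on, $m>0$ and $0<e<\Et(m)$ are fixed, and
\[
\K:=\bigl\{f\in H^1(\R^3):\ M(f)\leq m\text{ and }E(f)\leq e\bigr\}.
\]
We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $m$ and $e$. Repeated indices are summed, and $\|\cdot\|_p$ is the norm in $L^p(\R^3)$.

The set $\K$ is invariant under translations and, since $|\nabla|f||\leq|\nabla f|$, under $f\mapsto|f|$. It is bounded in $H^1$, because $\frac14|f|^4\leq\frac16|f|^6+\frac3{32}|f|^2$ implies
\begin{equation}\label{E:H1}
\|\nabla f\|_2^2\leq 2e+\tfrac3{16}m\qtq{for all}f\in\K.
\end{equation}

We will use the Sobolev, Gagliardo--Nirenberg, and Hardy inequalities
\[
\|f\|_6\lesssim\|\nabla f\|_2,\qquad \|f\|_4^4\lesssim\|f\|_2\|\nabla f\|_2^3,\qquad \bigl\||x|^{-1}f\bigr\|_2\leq2\|\nabla f\|_2.
\]
We also recall that symmetric decreasing rearrangement preserves $L^p$ norms and does not increase $\|\nabla f\|_2$ (see \cite{LL}), and that the radial functions in $H^1(\R^3)$ embed compactly in $L^4(\R^3)$ (see \cite{Strauss}).

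Lastly, for a time interval $I$ we set
\[
\|w\|_{X(I)}:=\|w\|_{L^{10}_{t,x}(I\times\R^3)}+\|\nabla w\|_{L^{10/3}_{t,x}(I\times\R^3)}.
\]
The following is a special case of the Strichartz estimates, combined with the embedding $\dot W^{1,30/13}(\R^3)\subset L^{10}(\R^3)$.

\begin{lemma}[Strichartz estimates, \cite{KT}]\label{L:Strichartz}
If $i\partial_tw+\Delta w=G$ on $I\times\R^3$ and $t_0\in I$, then
\begin{align*}
\|w\|_{L^\infty_tL^2_x(I\times\R^3)}&\lesssim\|w(t_0)\|_2+\|G\|_{L^{10/7}_{t,x}(I\times\R^3)},\\
\|w\|_{X(I)}+\|\nabla w\|_{L^\infty_tL^2_x(I\times\R^3)}&\lesssim\|\nabla w(t_0)\|_2+\|\nabla G\|_{L^{10/7}_{t,x}(I\times\R^3)}.
\end{align*}
\end{lemma}

\section{Positivity of the virial on balls}\label{SEC:virial}

Our aim in this section is to localize the positivity of the virial on $\K$. We begin with the global statement. It is contained in \cite[Theorems~4.1 and~5.2]{KOPV}, but follows directly from two of the rescalings used there.

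\begin{lemma}\label{L:global}
\textup{(i)} If $g\in\K$ and $g\neq0$, then $V(g)>0$.

\textup{(ii)} If $g\in H^1(\R^3)$ and $M(g)\leq m$, then $E(g)\geq0$.
\end{lemma}

\begin{proof}
For $g\neq0$, the functions $g^\mu(x):=\mu^{3/2}g(\mu x)$, $\mu>0$, have the same mass as $g$ and obey
\begin{equation}\label{E:scaling}
E(g^\mu)=\tfrac{\mu^2}2\|\nabla g\|_2^2-\tfrac{\mu^3}4\|g\|_4^4+\tfrac{\mu^6}6\|g\|_6^6
\qtq{and}\mu\tfrac{d}{d\mu}E(g^\mu)=V(g^\mu).
\end{equation}

(i) Suppose that $V(g)\leq0$. Replacing $g$ by $\lambda^{-1/2}g(x/\lambda)$ with $\lambda\geq1$ preserves $\|\nabla g\|_2$ and $\|g\|_6$, and multiplies $\|g\|_4^4$ by $\lambda$ and $M(g)$ by $\lambda^2$. This increases neither $E$ nor $V$, so we may assume that $M(g)=m$. As $V(g^\mu)\to\infty$ when $\mu\to\infty$, there is a least $\mu\geq1$ with $V(g^\mu)=0$. By \eqref{E:scaling}, we then have $\Et(m)\leq E(g^\mu)\leq E(g)\leq e$, which contradicts the choice of $e$.

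(ii) If $E(g)<0$, then by \eqref{E:scaling} the function $\mu\mapsto E(g^\mu)$ attains a negative minimum on $(0,\infty)$. At this point $g^\mu\in\K$ and $V(g^\mu)=0$, contrary to (i).
\end{proof}

\begin{proposition}[The virial on balls]\label{P:balls}
There exists $\eta=\eta(m,e)\in(0,1]$ so that for all real-valued $f\in\K$ and all $R>0$,
\begin{equation}\label{E:balls}
\int_{|x|<R}v(f)\,dx\geq\eta\int_{|x|<R}f^4\,dx-\frac1\eta\int_{R/2\leq|x|<R}f^4\,dx.
\end{equation}
\end{proposition}

\begin{proof}
Suppose not. Then for each $n\geq4$, the inequality fails with $\eta=1/n$ for some $f_n$ and $R_n$. Writing $B_n$ for the ball, $\Omega_n$ for the shell, and $F_n:=\int_{B_n}f_n^4\,dx$, this means that
\[
\int_{B_n}|\nabla f_n|^2+f_n^6\,dx+n\int_{\Omega_n}f_n^4\,dx<\bigl(\tfrac34+\tfrac1n\bigr)F_n.
\]
In particular, $F_n>0$ and
\begin{equation}\label{E:fail}
\int_{B_n}|\nabla f_n|^2\,dx\leq F_n,\qquad\int_{\Omega_n}f_n^4\,dx\leq\frac{F_n}n,\qquad\int_{B_n}v(f_n)\,dx\leq\frac{F_n}n.
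\end{equation}
As $\K$ is bounded in $H^1$, we have $F_n\lesssim1$ and also $F_n\leq|B_n|^{1/3}\|f_n\|_6^4\lesssim R_n$. Thus, by Cauchy--Schwarz,
\begin{equation}\label{E:eps}
\eps_n:=\frac1{R_n^2}\int_{\Omega_n}f_n^2\,dx\lesssim\Bigl(\frac{F_n}{nR_n}\Bigr)^{1/2}\lesssim n^{-1/2}.
\end{equation}

We now split $f_n$ in two, as in the IMS localization formula \cite[\S3.1]{CFKS}. Fix a smooth function $\theta:\R^3\to[0,\frac\pi2]$ that equals $0$ for $|x|\leq\frac12$ and $\frac\pi2$ for $|x|\geq1$, and let
\[
g_n(x):=f_n(x)\cos\theta(x/R_n)\qtq{and}h_n(x):=f_n(x)\sin\theta(x/R_n).
\]
Then $g_n$ vanishes outside $B_n$, both functions have mass at most $m$, and pointwise
\begin{gather*}
|\nabla g_n|^2+|\nabla h_n|^2=|\nabla f_n|^2+R_n^{-2}|(\nabla\theta)(x/R_n)|^2f_n^2,\\
g_n^6+h_n^6\leq f_n^6,\qquad g_n^4+h_n^4\geq f_n^4-1_{\Omega_n}f_n^4.
\end{gather*}
Integrating over $\R^3$ and using \eqref{E:fail} and \eqref{E:eps} gives $E(g_n)+E(h_n)\leq e+o(1)$. By Lemma~\ref{L:global}(ii), $E(h_n)\geq0$ and so
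\begin{equation}\label{E:Eg}
\limsup_{n\to\infty}E(g_n)\leq e.
\end{equation}
Integrating instead over $B_n$, and noting that $g_n=f_n$ on $B_n\setminus\Omega_n$, we find
\begin{equation}\label{E:g bounds}
\|\nabla g_n\|_2^2\leq\int_{B_n}|\nabla f_n|^2\,dx+O(\eps_n)\qtq{and}\|g_n\|_4^4\geq\bigl(1-\tfrac1n\bigr)F_n.
\end{equation}
Together with $|g_n|\leq1_{B_n}|f_n|$ and the last inequality in \eqref{E:fail}, this yields
\begin{equation}\label{E:Vg}
\limsup_{n\to\infty}V(g_n)\leq0.
\end{equation}

Next we check that $g_n$ does not vanish in the limit. We have $\|g_n\|_2\lesssim1$ and, by H\"older's inequality, $\|g_n\|_2\lesssim(R_n^3F_n)^{1/4}$. Hence, by \eqref{E:g bounds}, Gagliardo--Nirenberg, \eqref{E:fail}, and \eqref{E:eps},
\begin{align*}
F_n\lesssim\|g_n\|_2\bigl(F_n^{3/2}+\eps_n^{3/2}\bigr)
&\lesssim F_n^{3/2}+(R_n^3F_n)^{1/4}\Bigl(\frac{F_n}{nR_n}\Bigr)^{3/4}
=F_n^{3/2}+n^{-3/4}F_n.
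\end{align*}
As $F_n>0$, it follows that $F_n\gtrsim1$, and so $\|g_n\|_4\gtrsim1$, for $n$ large.

The symmetric decreasing rearrangements of $|g_n|$ are bounded in $H^1$. Along a subsequence, they converge to some $g$ weakly in $H^1$ and $L^6$, and strongly in $L^4$. By the preceding paragraph, $g\neq0$. By \eqref{E:Eg}, \eqref{E:Vg}, and weak lower semicontinuity of norms, $g\in\K$ and $V(g)\leq0$. This contradicts Lemma~\ref{L:global}(i).
\end{proof}

\section{An interaction Morawetz estimate}\label{SEC:Morawetz}

This section contains the heart of the matter, namely, the $L^4_{t,x}$ bound. Throughout, $u$ is a solution to \eqref{E:NLS} with $u_0\in\K$ and $f:=|u|$. Thus $f(t)\in\K$ for all $t\in\R$.

For $s>0$, let $a(x):=\sqrt{s^2+|x|^2}$. With $r=|x|$, direct computation gives
\begin{equation}\label{E:weight}
|\nabla a|\leq1,\qquad(\partial_j\partial_ka)\geq\frac{s^2}{a^3}\,\mathrm{Id},\qquad\Delta a=\frac{3s^2+2r^2}{a^3},\qquad-\Delta^2a=\frac{15s^4}{a^7}.
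\end{equation}
The last function has integral $8\pi$ and converges to $8\pi\delta_0$ as $s\to0$. In double integrals, $a$, its derivatives, and $r$ are always evaluated at $x-y$.

\begin{lemma}\label{L:Morawetz}
Let $A:=4m^{3/2}(2e+\frac3{16}m)^{1/2}$. For each $s>0$ and each compact interval $I$,
\begin{equation}\label{E:Morawetz}
\int_I\iint f(t,y)^2\Bigl[\frac{4s^2}{a^3}\,v(f)-\frac{2r^2}{a^3}\,f^4+\frac{15s^4}{a^7}\,f^2\Bigr]\,dx\,dy\,dt\leq A,
\end{equation}
where $f$ and $v(f)$ inside the brackets are evaluated at $(t,x)$.
\end{lemma}

\begin{proof}
Let $\rho:=|u|^2$, $p:=2\Im(\bar u\nabla u)$, and $G:=|u|^4u-|u|^2u$. The equation $i\partial_tu+\Delta u=G$ implies
\begin{align*}
\partial_t\rho&=-\partial_jp_j+2\Im(\bar uG),\\
\partial_tp_k&=\partial_k\Delta\rho-4\partial_j\Re(\partial_j\bar u\,\partial_ku)+4\Re(\bar G\,\partial_ku)-2\partial_k\Re(\bar uG)
\end{align*}
in the sense of distributions. Indeed, $G\in L^2_{t,x}(I\times\R^3)$ by Theorem~\ref{T:GWP}, so one may mollify $u$ and $G$ in space and pass to the limit in $L^1_{t,x}$ in each product. For our nonlinearity, these identities read
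\[
\partial_t\rho=-\partial_jp_j,\qquad
\partial_tp_k=\partial_k\Delta\rho-4\partial_j\Re(\partial_j\bar u\,\partial_ku)-\partial_k\bigl(\tfrac43f^6-f^4\bigr).
\]
The right-hand sides are spatial derivatives of functions in $C_tL^1_x$, and $\nabla a$ is bounded together with all its derivatives. Thus
\[
\mathcal M(t):=\iint\rho(t,y)\,\nabla a(x-y)\cdot p(t,x)\,dx\,dy
\]
is continuously differentiable, with
\begin{align*}
\mathcal M'={}&\iint\partial_j\partial_ka\,\bigl[4\rho(y)\Re(\partial_j\bar u\,\partial_ku)(x)-p_j(y)p_k(x)\bigr]\,dx\,dy\\
&+\iint\rho(y)\bigl[\Delta a\,\bigl(\tfrac43f^6-f^4\bigr)(x)-\Delta^2a\,f(x)^2\bigr]\,dx\,dy.
\end{align*}

Let $q:=\Im(\bar u\nabla u)/|u|$ where $u\neq0$, and $q:=0$ elsewhere. As $\nabla u=0$ almost everywhere on $\{u=0\}$, we have
\[
\Re(\partial_j\bar u\,\partial_ku)=\partial_jf\,\partial_kf+q_jq_k\qtq{and}p=2fq.
\]
Symmetrizing in $x$ and $y$, we may therefore write the first integral in $\mathcal M'$ as
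\[
\iint\partial_j\partial_ka\,\bigl[4\rho(y)(\partial_jf\,\partial_kf)(x)+2\zeta_j\zeta_k\bigr]\,dx\,dy,
\qquad\zeta:=f(y)q(x)-f(x)q(y).
\]
By \eqref{E:weight}, the integrand is at least $4s^2a^{-3}\rho(y)|\nabla f(x)|^2$, while
\[
\Delta a\,\bigl(\tfrac43f^6-f^4\bigr)\geq\frac{4s^2}{a^3}\bigl(f^6-\tfrac34f^4\bigr)-\frac{2r^2}{a^3}f^4.
\]
Hence the left-hand side of \eqref{E:Morawetz} is at most $\int_I\mathcal M'\,dt$. It remains to note that $|\mathcal M|\leq2\|u\|_2^3\|\nabla u\|_2\leq A/2$, by \eqref{E:H1}.
\end{proof}

\begin{proposition}[A priori $L^4_{t,x}$ bound]\label{P:L4}
Every solution $u$ to \eqref{E:NLS} with $u_0\in\K$ satisfies $\|u\|_{L^4_{t,x}(\R\times\R^3)}\lesssim1$.
\end{proposition}

\begin{proof}
Fix a compact interval $I$ and let $Z:=\int_I\int f^4\,dx\,dt$, which is finite. For a non-negative function $w$ of $r=|x-y|$, we write
\[
\Lambda[w]:=\int_I\iint w(|x-y|)\,f(t,y)^2f(t,x)^4\,dx\,dy\,dt.
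\]
Integrating first in $y$ and using Hardy's inequality and \eqref{E:H1}, we get
\begin{equation}\label{E:Hardy}
\Lambda[1]\leq mZ\qtq{and}\Lambda[1+r^{-2}]\leq\ell Z,\qtq{where}\ell:=2m+8e.
\end{equation}
We will apply Lemma~\ref{L:Morawetz} twice.

\smallskip
\emph{Step 1: Small $s$.} Discard the terms $|\nabla f|^2$ and $f^6$ in \eqref{E:Morawetz}. The total coefficient of $f^4$ is $-(3s^2+2r^2)a^{-3}\geq-3/r$. As $f(t)^2\in L^2$ and $15s^4a^{-7}$ is $8\pi$ times an approximate identity, sending $s\to0$ and using Fatou's lemma in $t$ gives
\begin{equation}\label{E:step1}
8\pi Z\leq A+3\Lambda[r^{-1}].
\end{equation}

\smallskip
\emph{Step 2: Large $s$.} The function $\phi(r):=s^2(s^2+r^2)^{-3/2}$ decreases to zero and obeys
\[
\phi(r)-\phi(2r)=\int_r^{2r}\frac{3s^2R\,dR}{(s^2+R^2)^{5/2}}\leq\frac{9r^2}{2a^3}.
\]
We apply \eqref{E:balls} to $f(t,\cdot+y)$ and integrate against the positive measure $-\phi'(R)\,dR$ on $(0,\infty)$. This shows that for all $t$ and $y$,
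\[
\int\frac{s^2}{a^3}\,v(f)\,dx\geq\eta\int\frac{s^2}{a^3}\,f^4\,dx-\frac9{2\eta}\int\frac{r^2}{a^3}\,f^4\,dx.
\]
Inserting this in \eqref{E:Morawetz}, discarding the $f^2$ term, and recalling that $\eta\leq1$, we obtain
\begin{equation}\label{E:one s}
4\eta\,\Lambda\bigl[s^2a^{-3}\bigr]\leq A+\tfrac{20}\eta\,\Lambda\bigl[r^2a^{-3}\bigr].
\end{equation}

Now integrate \eqref{E:one s} over $\ell\leq s\leq L$. The key point is that
\[
\frac{s^2}{a^3}\geq\frac1{4s}\quad\text{for $r\leq\ell\leq s$,}\qquad\text{whereas}\qquad\int_0^\infty\frac{r^2}{a^3}\,ds=1\quad\text{for all $r>0$.}
\]
In view of \eqref{E:Hardy}, the result is
\[
\eta\log(L/\ell)\,\Lambda[1_{r\leq\ell}]\leq AL+\tfrac{20m}\eta Z.
\]
Choosing $L:=\ell\exp(20m\ell/\eta^2)$, we deduce that
\begin{equation}\label{E:step2}
\ell\,\Lambda[1_{r\leq\ell}]\leq\tfrac{AL}{20m}+Z.
\end{equation}

\smallskip
\emph{Step 3: Absorption.} For all $r>0$ we have
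\[
r^{-1}\leq\ell\,1_{r\leq\ell}+\ell^{-1}(1+r^{-2}).
\]
This is clear for $r>\ell$, and follows from $2r^{-1}\leq\ell+\ell^{-1}r^{-2}$ otherwise. Thus \eqref{E:Hardy} and \eqref{E:step2} give $\Lambda[r^{-1}]\leq\frac{AL}{20m}+2Z$, and \eqref{E:step1} becomes
\[
(8\pi-6)Z\leq A+\tfrac{3AL}{20m}.
\]
The right-hand side depends only on $m$ and $e$. As $I$ was arbitrary, the proposition follows.
\end{proof}

\section{Spacetime bounds and scattering}\label{SEC:scattering}

It remains to pass from Proposition~\ref{P:L4} to a bound at critical regularity. Following \cite{TVZ}, we do this by comparing \eqref{E:NLS} with \eqref{E:quintic}.

\begin{lemma}[Comparison with the quintic NLS]\label{L:compare}
There exists $\eps=\eps(m,e)>0$ with the following property. If $u$ solves \eqref{E:NLS} with $u_0\in\K$ and $\|u\|_{L^4_{t,x}(I\times\R^3)}\leq\eps$ on a compact interval $I$, then $\|u\|_{X(I)}\lesssim1$.
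\end{lemma}

\begin{proof}
Write $I=[t_0,t_1]$ and let $U$ solve \eqref{E:quintic} with $U(t_0)=u(t_0)$. By Theorem~\ref{T:quintic} and \eqref{E:H1}, $\|U\|_{X(\R)}\lesssim1$. The difference $w:=u-U$ obeys $w(t_0)=0$ and
\[
i\partial_tw+\Delta w=\bigl(|u|^4u-|U|^4U\bigr)-|u|^2u.
\]
On any subinterval $J=[\tau,\tau']$ of $I$, H\"older's inequality gives
\begin{align*}
\bigl\|\nabla\bigl(|u|^4u-|U|^4U\bigr)\bigr\|_{L^{10/7}_{t,x}}&\lesssim\bigl(\|U\|_{X(J)}+\|w\|_{X(J)}\bigr)^4\|w\|_{X(J)},\\
\bigl\|\nabla\bigl(|u|^2u\bigr)\bigr\|_{L^{10/7}_{t,x}}&\lesssim\|u\|_{L^4_{t,x}}^{4/3}\|u\|_{L^{10}_{t,x}}^{2/3}\|\nabla u\|_{L^{10/3}_{t,x}}\lesssim\eps^{4/3}\|u\|_{X(J)}^{5/3}.
\end{align*}
By Lemma~\ref{L:Strichartz}, there is therefore a small absolute constant $\kappa>0$ so that
\begin{equation}\label{E:iterate}
\|w\|_{X(J)}+\|\nabla w(\tau')\|_2\lesssim\|\nabla w(\tau)\|_2+\eps^{4/3}
\end{equation}
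whenever $\|U\|_{X(J)}\leq\kappa$ and $\|w\|_{X(J)}\leq\kappa$.

Suppose that $T\in I$ and $\|w\|_{X([t_0,T])}\leq\kappa$. We may divide $[t_0,T]$ into $N\lesssim1$ intervals on each of which $\|U\|_{X(J)}\leq\kappa$. Applying \eqref{E:iterate} to these in turn gives $\|w\|_{X([t_0,T])}\lesssim\eps^{4/3}$. If $\eps=\eps(m,e)$ is small enough, this is at most $\kappa/2$. By Theorem~\ref{T:GWP}, the function $T\mapsto\|w\|_{X([t_0,T])}$ is continuous, and it vanishes at $T=t_0$. Hence $\|w\|_{X(I)}\leq\kappa$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:L4}, any compact interval can be divided into $O(1)$ subintervals to which Lemma~\ref{L:compare} applies, their number being bounded in terms of $m$ and $e$ alone. Thus
\[
\|u\|_{L^4_{t,x}(\R\times\R^3)}+\|u\|_{X(\R)}\lesssim1,
\]
which contains \eqref{E:main}.

By interpolation, $u\in L^\sigma_{t,x}(\R\times\R^3)$ for all $4\leq\sigma\leq10$. Consequently, $G:=|u|^4u-|u|^2u$ satisfies
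\[
\|G\|_{L^{10/7}_{t,x}}+\|\nabla G\|_{L^{10/7}_{t,x}}
\lesssim\|u\|_{L^{50/7}_{t,x}}^5+\|u\|_{L^{30/7}_{t,x}}^3+\bigl(\|u\|_{L^{10}_{t,x}}^4+\|u\|_{L^5_{t,x}}^2\bigr)\|\nabla u\|_{L^{10/3}_{t,x}}<\infty,
\]
with all norms taken over $\R\times\R^3$. Applying Lemma~\ref{L:Strichartz} to $u(t)-e^{i(t-\tau)\Delta}u(\tau)$, we obtain
\[
\bigl\|e^{-i\tau'\Delta}u(\tau')-e^{-i\tau\Delta}u(\tau)\bigr\|_{H^1}
\lesssim\|G\|_{L^{10/7}_{t,x}([\tau,\tau']\times\R^3)}+\|\nabla G\|_{L^{10/7}_{t,x}([\tau,\tau']\times\R^3)}.
\]
The right-hand side tends to zero as $\tau,\tau'\to\infty$ and as $\tau,\tau'\to-\infty$. Therefore the limits $u_\pm:=\lim_{t\to\pm\infty}e^{-it\Delta}u(t)$ exist in $H^1(\R^3)$, and $u$ scatters in both time directions.
\end{proof}

\end{document}
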